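\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}

\title{The $H_{-1}$ condition does not imply the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n$ be the partial sums of a function $f$ of a stationary ergodic Markov chain. The condition $f\in H_{-1}$ gives $\var(S_n)=O(n)$, and for reversible chains Kipnis and Varadhan proved that it gives the central limit theorem. We show that reversibility cannot be dropped. For a bounded $f\in H_{-1}$, the ratio $\var(S_n)/n$ may converge while $S_n/\sqrt n$ tends to any prescribed mixture of centred normal laws with bounded variances. Under a standard condition on the conditional mean, the corresponding mixtures of Brownian motions are exactly the possible functional limits. Both the central limit theorem and the convergence of $\var(S_n)/n$ can fail even for an arbitrarily small divergence-free perturbation of the simple random walk on $\Z^2$.
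\end{abstract}

\section{Introduction}
Let $(\xi_k)$ be a stationary ergodic Markov chain with transition operator $P$ and marginal law $\pi$. For a real $f\in L^2(\pi)$, put $S_n=f(\xi_1)+\cdots+f(\xi_n)$ and $W_n(t)=S_{[nt]}/\sqrt n$, $0\le t\le1$. Write
\[
\cE(g)=\langle g,(I-P)g\rangle=\tfrac12\E\bigl(g(\xi_1)-g(\xi_0)\bigr)^2
\]
for the Dirichlet form. We say that $f\in H_{-1}$ if, for some $K<\infty$,
\begin{equation}\label{H}
\langle f,g\rangle^2\le K\,\cE(g)\qquad\text{for all } g\in L^2(\pi).
\end{equation}
This condition involves only the symmetrized operator $(P+P^*)/2$, and it implies $\var(S_n)=O(n)$. When $P=P^*$, it implies that $W_n$ converges to a Brownian motion \cite{KV}.

We prove that without reversibility it does not. Our first result identifies the possible limits under the additional requirement
\begin{equation}\label{A}
\|\E(S_n\mid\xi_0)\|_2=o(\sqrt n).
\end{equation}

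\begin{theorem}\label{thmmix}
For a process $Y$ with paths in $D[0,1]$, the following are equivalent.
\begin{itemize}
\item[(i)] $W_n\Rightarrow Y$ for some stationary ergodic Markov chain and some $f\in H_{-1}$ satisfying \eqref{A}.
\item[(ii)] $Y$ has the law of $\sqrt V\,W$, where $W$ is a standard Brownian motion and $V\ge0$ is a bounded random variable independent of $W$.
\end{itemize}
In this case $\var(S_n)/n\to\E V$, and $f$ can be chosen to take only three values.
\end{theorem}

The failure also occurs in one of the main settings in which \eqref{H} is used, that of uniformly elliptic walks with divergence-free drift. An \emph{environment} is a triple $\omega=(a,b,s)$ with $a,b:\Z\to(-1,1)$ and $s:\Z^2\to\{-1,1\}$. The walk $(X_k)$ starts at $0$ and moves from $z=(x,y)$
\begin{equation}\label{walk}
\text{to } z\pm e_1 \text{ with probability } \frac{1\pm a(y)}4,\qquad
\text{to } z\pm e_2 \text{ with probability } \frac{1\pm b(x)}4 .
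\end{equation}
This kernel is doubly stochastic, and its symmetrization is the simple random walk. Hence, if the law of $\omega$ is invariant and ergodic under the translations $\tau_z$, $z\in\Z^2$, then $\xi_k=\tau_{X_k}\omega$ is a stationary ergodic Markov chain. Take
\begin{equation}\label{scenery}
f(\xi_k)=\tfrac12\bigl(s(X_k)-s(X_k-e_1)\bigr).
\end{equation}
Since $\langle f,g\rangle=\frac12\E[s(0)(g(\omega)-g(\tau_{e_1}\omega))]$, condition \eqref{H} holds with $K=1$.

\begin{theorem}\label{thmwalk}
Let $0<\delta<1$, and let $\Lambda(n)>0$ tend to infinity. There is a stationary ergodic environment with $|a|,|b|\le\delta$, in which every sum of $n$ consecutive values of $a$ or of $b$ has modulus at most $\Lambda(n)$, such that for the function \eqref{scenery}:
\begin{itemize}
\item[(i)] $\liminf_n\var(S_n)/n\le\delta$ and $\limsup_n\var(S_n)/n\ge2-\delta$;
\item[(ii)] along a subsequence, $S_n/\sqrt n$ converges to a nondegenerate law that is not normal. Consequently no centring and scaling of $S_n$ converges to $N(0,1)$.
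\end{itemize}
\end{theorem}

The theorem is sharp in two respects. By Lemma~\ref{lemdec} below, $\limsup_n\var(S_n)/n\le2$ in every environment. Also, $\Lambda$ cannot be taken bounded. In that case $a$ and $b$ are increments of bounded stationary sequences, summation by parts gives the sector condition, and the central limit theorem holds for all $f\in H_{-1}$ \cite{Var,CL}.

\medskip
\textit{Linear growth of the variance.} Deligiannidis and Utev \cite{DU} characterized the regular variation of $\var(S_n)$ for weakly stationary sequences. In particular, $\var(S_n)/n$ converges exactly when the spectral measure has a symmetric derivative at the origin. With Peligrad \cite{DPU} they carried this over to reversible and normal Markov chains. Such criteria matter because of the limit theorems they lead to: for a reversible chain, the convergence of $\var(S_n)/n$ is equivalent to \eqref{H}, and so yields the invariance principle. For general stationary sequences no such conclusion is possible; see \cite{Bradley}, and \cite{KlV} for examples that satisfy \eqref{A}. Those examples are not concerned with \eqref{H}. Theorem~\ref{thmwalk} shows that \eqref{H} does not imply the spectral condition of \cite{DU}, and Theorem~\ref{thmmix} shows that the two together do not imply asymptotic normality.

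\medskip
\textit{Nonreversible chains.} Condition \eqref{H} alone gives maximal inequalities and the tightness of $W_n$; see Wu \cite{Wu}, Sethuraman, Varadhan and Yau \cite{SVY}, and Cuny and Lin \cite{CL}. The limit has been identified under further assumptions. These include normality of $P$ \cite{GL,CL}, the sector condition \cite{Var}, the graded sector condition \cite{SVY} and the relaxed sector condition \cite{HTV}. The book \cite{KLO} gives an account of the theory, and \cite{BRZ,CL26} contain recent work on reversible and normal chains. For elliptic walks with divergence-free drift, Kozma and T\'oth \cite{KT} proved the central limit theorem when the drift itself is in $H_{-1}$. To our knowledge, it has remained open whether any assumption beyond \eqref{H} is needed.

\medskip
\textit{Technique.} Under \eqref{H}, $S_n$ is essentially the difference of a backward and a forward martingale \cite{LZ,Wu,CL}. Each of the two is asymptotically Gaussian. We show that their correlation can be altered at a very long time scale by a modification that is invisible at shorter ones, and that this can be repeated indefinitely.

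For Theorem~\ref{thmmix} we pass independent signs through infinitely many finite counters. A single counter is the deterministic move of the lifted walk of \cite{DHN} and, up to a sign, the box--ball carrier of \cite{TM}. That it turns independent signs into independent signs is a version of Burke's property. For Theorem~\ref{thmwalk} we superpose shear flows at widely separated scales. Such flows have been used to produce anomalous diffusion \cite{BO,AV}, and Lemma~\ref{lemshear} is a two-scale expansion of the usual kind \cite{BLP}. The point here is that each new shear reverses the relative sign of the gradients of the forward and backward harmonic coordinates.

\medskip
\textit{Resolvent conditions.} Let $R_r=(I-rP)^{-1}f$ for $0<r<1$. The martingale method of \cite{KV,Toth} has two hypotheses. One is $(1-r)\|R_r\|_2^2\to0$, which is equivalent to \eqref{A}. The other is
\begin{equation}\label{B}
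\cE(R_r-R_{r'})\to0\qquad\text{as } r,r'\to1 .
\end{equation}
By Theorem~\ref{thmmix}, the second cannot be omitted for $f\in H_{-1}$. The first can.

\begin{proposition}\label{proppos}
If $f\in H_{-1}$ satisfies \eqref{B}, then $\var(S_n)/n$ has a finite limit $\sigma^2$ and $W_n\Rightarrow\sigma W$.
\end{proposition}

Section~2 contains three lemmas, followed by the proofs of these statements in the order given.

\section{Proofs}
The letter $C$ stands for a constant that may change from line to line.

\medskip
\textit{Auxiliary results.} The first lemma is the known forward--backward decomposition \cite{Wu,CL}, in the form that we need. For a square integrable $F(\xi_0,\xi_1)$, define
\[
F^+(\xi_0)=\E\bigl(F(\xi_0,\xi_1)\mid\xi_0\bigr),\qquad
F^-(\xi_1)=\E\bigl(F(\xi_0,\xi_1)\mid\xi_1\bigr),
\]
\[
H_k=F(\xi_{k-1},\xi_k)-F^+(\xi_{k-1}),\qquad G_k=F(\xi_{k-1},\xi_k)-F^-(\xi_k).
\]
Let $M_n(F)=\sum_{k=1}^nH_k$ and $M_n^*(F)=\sum_{k=1}^nG_k$. The $H_k$ are martingale differences and the $G_k$ are reversed martingale differences, so
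\begin{equation}\label{orth}
\|M_n(F)\|_2\le\sqrt n\,\|F\|_2,\qquad \|M_n^*(F)\|_2\le\sqrt n\,\|F\|_2 .
\end{equation}

\begin{lemma}\label{lemdec}
Condition \eqref{H} holds if and only if $f=F^+-F^-$ for some $F$ with $\|F\|_2^2\le K/2$. In that case
\begin{equation}\label{dec}
S_n=M_n^*(F)-M_n(F)+F^+(\xi_n)-F^+(\xi_0).
\end{equation}
Moreover, $(W_n)$ is tight with continuous limit points, and $(S_n^2/n)$ is uniformly integrable. If $|F|\le1$, then $\E S_n^4\le Cn^2$ with an absolute constant.
\end{lemma}

\begin{proof}
Condition \eqref{H} says that $g(\xi_0)-g(\xi_1)\mapsto\langle f,g\rangle$ is a well-defined linear functional of norm at most $\sqrt{K/2}$. On the other hand,
\[
\E\bigl[F(\xi_0,\xi_1)(g(\xi_0)-g(\xi_1))\bigr]=\langle F^+-F^-,g\rangle .
\]
The equivalence therefore follows from the Riesz representation theorem. Summing
\begin{equation}\label{dec1}
f(\xi_k)=G_k-H_k+F^+(\xi_k)-F^+(\xi_{k-1})
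\end{equation}
gives \eqref{dec}. Both $M_n$ and, by time reversal, $M_n^*$ satisfy the invariance principle for stationary ergodic martingale differences, with convergence of second moments. Also $\max_{k\le n}|F^+(\xi_k)|/\sqrt n\to0$ in probability. This proves tightness and uniform integrability. The last claim follows from Burkholder's inequality.
\end{proof}

Next we describe the counters. Let $K_j\ge2$ be integers with $\sum_{j\ge1}1/K_j<\infty$. Give $Q=\prod_{j\ge1}\{1,\dots,K_j\}$ and $\{-1,1\}$ their uniform laws. Counter $j$ is \emph{at an end} if $q_j\in\{1,K_j\}$. For almost every $q\in Q$, only finitely many counters are at an end.

\begin{lemma}\label{lemcount}
For each sequence of signs $\sigma=(\sigma_j)_{j\ge0}$ there is a measure preserving map $\Phi_\sigma:(q,\eps)\mapsto(q',\eps')$ of $Q\times\{-1,1\}$, jointly measurable in $(\sigma,q,\eps)$, with the following property. If $J\ge1$ and no counter $j>J$ of $q$ is at an end, then
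\begin{equation}\label{cohom}
\sigma_0\eps'=\sigma_J\eps+2\sum_{j=1}^J(q_j'-q_j).
\end{equation}
In that case also $q_J'=q_J+(\sigma_{J-1}-\sigma_J)\eps/2$, unless this lies outside $\{1,\dots,K_J\}$, when $q_J'=q_J$.
\end{lemma}

\begin{proof}
Define a bijection $B_j$ of $\{1,\dots,K_j\}\times\{-1,1\}$ by
\[
B_j(p,e)=\begin{cases}(p+e,e)&\text{if } 1\le p+e\le K_j,\\ (p,-e)&\text{otherwise.}\end{cases}
\]
If $B_j(p,e)=(p',e')$, then $e+e'=2(p'-p)$.

The sign is passed through the counters in decreasing order of $j$. Counter $j$ receives $\eps_j$ and emits $\eps_{j-1}$. If $\sigma_{j-1}=\sigma_j$, then $q_j'=q_j$ and $\eps_{j-1}=\eps_j$. Otherwise
\[
(q_j',\sigma_{j-1}\eps_{j-1})=B_j(q_j,\sigma_{j-1}\eps_j).
\]
A counter that is not at an end emits the sign it receives. So we may start the recursion with $\eps_j=\eps$ for all large $j$, and put $\eps'=\eps_0$. In both cases $\sigma_{j-1}\eps_{j-1}=\sigma_j\eps_j+2(q_j'-q_j)$. Under the hypothesis of the lemma $\eps_J=\eps$, which gives \eqref{cohom} and the formula for $q_J'$.

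The map that feeds $\eps$ directly into counter $J$ is a composition of bijections. It therefore preserves the uniform law of the first $J$ counters and the sign. On these coordinates it agrees with $\Phi_\sigma$ outside a set of measure at most $\sum_{j>J}2/K_j$. Letting $J\to\infty$ shows that $\Phi_\sigma$ is measure preserving.
\end{proof}

The third lemma concerns the walk \eqref{walk} when $a$ and $b$ have a common period $N\ge3$ and mean zero. We call such a pair a \emph{medium}. In a medium we take $X_0$ uniform on a period cell, so that $X_k$ modulo $N$ is a stationary irreducible chain. We write $\langle g\rangle$ for the mean of a periodic function. The generator and its adjoint are
\[
L=\Delta+a(y)\partial_1+b(x)\partial_2,\qquad L^*=\Delta-a(y)\partial_1-b(x)\partial_2,
\]
where
\[
\Delta g(z)=\tfrac14\sum_{|e|=1}\bigl(g(z+e)-g(z)\bigr),\qquad \partial_ig(z)=\tfrac14\bigl(g(z+e_i)-g(z-e_i)\bigr).
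\]

A \emph{field} is a periodic antisymmetric function $F(z,z')$ of neighbouring sites. The two transition probabilities across any edge add up to $1/2$. Hence, in every medium,
\[
\E F(X_0,X_1)^2=\|F\|^2:=\Bigl\langle\tfrac14\sum_{|e|=1}F(z,z+e)^2\Bigr\rangle .
\]
Put $\nabla g(z,z')=g(z')-g(z)$. For periodic $g$ we have $-\langle gLg\rangle=\frac12\|\nabla g\|^2$. When a field is multiplied by a function of position, the function is evaluated at the midpoint of the edge.

Write $z=(z_1,z_2)=(x,y)$. Since $Lz_i$ has mean zero, there are unique functions $u_i,v_i$, the harmonic coordinates, such that
\[
Lu_i=0,\qquad L^*v_i=0,
\]
and $u_i-z_i$, $v_i-z_i$ are periodic with mean zero. They satisfy
\begin{equation}\label{harm}
M_n(\nabla u_i)=u_i(X_n)-u_i(X_0),\qquad M_n^*(\nabla v_i)=v_i(X_n)-v_i(X_0),
\end{equation}
and these variables have variances $n\|\nabla u_i\|^2$ and $n\|\nabla v_i\|^2$. As $u_i-v_i$ is bounded, it follows that $\|\nabla u_i\|=\|\nabla v_i\|>0$.

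\begin{lemma}\label{lemshear}
Fix a medium of period $N$ and a smooth function $\varphi$ of period $1$, and let $d=\|\nabla u_1\|^2$. For a large multiple $\ell$ of $N$, replace $b$ by $b+\beta$, where
\[
\beta(x)=-d\,\bigl[\varphi'((x+1)/\ell)-\varphi'(x/\ell)\bigr].
\]
As $\ell\to\infty$, the harmonic coordinates $\tilde u_2,\tilde v_2$ of the new medium satisfy
\begin{align*}
\|\nabla\tilde u_2-\nabla u_2-\varphi'(x/\ell)\nabla u_1\|&=O(1/\ell),\\
\|\nabla\tilde v_2-\nabla v_2+\varphi'(x/\ell)\nabla v_1\|&=O(1/\ell),\\
\langle(\tilde u_2-\tilde v_2)^2\rangle^{1/2}&\le2\ell\sup|\varphi|+O(1).
\end{align*}
\end{lemma}

\begin{proof}
Constants may depend on the old medium and on $\varphi$. The new generator is $\tilde L=L+\beta\partial_2$. Put
\[
w=u_2+\ell\varphi(u_1/\ell).
\]
Then $w-y$ has period $\ell$ in both variables. Since $u_1-x$ is bounded, $\nabla w=\nabla u_2+\varphi'(x/\ell)\nabla u_1+O(1/\ell)$ uniformly.

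Let $\gamma(z)=\E[(u_1(X_1)-u_1(X_0))^2\mid X_0=z]$ in the old medium, so that $\langle\gamma\rangle=d$. Taylor's formula and $Lu_1=Lu_2=0$ give, uniformly in $z$,
\begin{equation}\label{resid}
\tilde Lw=\frac1\ell\,\varphi''(x/\ell)\Bigl(\frac\gamma2-d\,\partial_2u_2\Bigr)
-\frac d\ell\,(\varphi''\varphi')(x/\ell)\,\partial_2u_1+O(\ell^{-2}).
\end{equation}
The functions $\gamma/2-d\,\partial_2u_2$ and $\partial_2u_1$ have period $N$. They have mean zero, because $\langle\partial_2u_2\rangle=1/2$ and $\langle\partial_2u_1\rangle=0$.

Let $g$ be $w-\tilde u_2$ minus its mean. The Poincar\'e inequality on the torus of side $\ell$ gives $\langle g^2\rangle^{1/2}\le C\ell\|\nabla g\|$. Any $h$ of period $N$ and mean zero equals $\Delta h_0$ for some $h_0$ of period $N$. So, for smooth $k$ of period $1$, summation by parts yields
\[
|\langle g\,k(x/\ell)\,h\rangle|\le C\|\nabla(g\,k(x/\ell))\|
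\le C\bigl(\|\nabla g\|+\ell^{-1}\langle g^2\rangle^{1/2}\bigr)\le C\|\nabla g\|.
\]
Together with \eqref{resid}, these bounds show that
\[
\tfrac12\|\nabla g\|^2=-\langle g\,\tilde Lw\rangle\le C\ell^{-1}\|\nabla g\| .
\]
Thus $\|\nabla g\|=O(1/\ell)$ and $\langle g^2\rangle=O(1)$, and the first estimate follows.

The new adjoint is $L^*-\beta\partial_2$, and $\|\nabla v_1\|^2=d$. The same argument therefore applies with $-\varphi$ in place of $\varphi$, that is, with $w^*=v_2-\ell\varphi(v_1/\ell)$. This gives the second estimate. The third holds because $|w-w^*|\le2\ell\sup|\varphi|+O(1)$ and $\tilde u_2-\tilde v_2$ has mean zero.
\end{proof}

\begin{remark}\label{remsym}
The lemma holds equally with the two coordinates exchanged. Then $a$ is perturbed, and the conclusion concerns $\tilde u_1$ and $\tilde v_1$.
\end{remark}

\medskip
\textit{Proofs of the main results.}

\begin{proof}[Proof of Theorem~\ref{thmmix}]
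(i) $\Rightarrow$ (ii). By Lemma~\ref{lemdec}, $Y$ is continuous and square integrable, and $\var(S_n)/n\to\E Y(1)^2$. By \eqref{A} and uniform integrability, $Y$ is a martingale. Let $[Y](I)$ be its quadratic variation over an interval $I$.

Let $I=[t_0,t_0+|I|]$ be a dyadic interval. Stationarity of the chain and convergence along the whole sequence show that
\[
t\mapsto|I|^{-1/2}\bigl(Y(t_0+t|I|)-Y(t_0)\bigr)
\]
has the law of $Y$. So all the ratios $[Y](I)/|I|$ have the law of the integrable variable $V=[Y]([0,1])$. Each ratio is the average of the two ratios for the halves of $I$. By the strict convexity of $\sqrt{1+x^2}$, these three ratios are equal almost surely. Hence $[Y]([0,t])=Vt$ for all $t$.

In particular $V$ is measurable at time $0+$. By L\'evy's characterization, $Y$ is, conditionally on $V$, a Brownian motion with variance $V$. Finally, \eqref{dec} and the central limit theorems for $M_n$ and $M_n^*$ give
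\[
\PP(|Y(1)|>x)\le2\,\PP\bigl(2\|F\|_2|W(1)|\ge x\bigr),\qquad x>0.
\]
Letting $x\to\infty$ shows that $V\le4\|F\|_2^2$ almost surely.

(ii) $\Rightarrow$ (i). By scaling we may assume that $0\le V\le1$. Put $n_0=1$ and, for $j\ge1$,
\[
K_j=2^jn_{j-1},\qquad n_j=j(K_1+\cdots+K_j)^2 .
\]

We first construct the signs $\sigma_j$ that drive the counters. For each $j\ge0$, let $(\zeta_j(k),Z_j(k))_k$ be the following stationary chain. The variable $\zeta_j(k)$ is Bernoulli with mean $1/(j+1)$, and $Z_j(k)$ is independent of it with the law of $V$. At each step the pair is redrawn with probability $2^{-j}/n_j$, and is kept otherwise. Let the $U(k)$ be independent and uniform on $[0,1]$. Take all these processes independent, and let $\omega_k$ be the collection of their values at time $k$. Then $(\omega_k)$ is a stationary mixing Markov chain. Define
\[
V_j(k)=Z_i(k),\quad\text{where } i=\min\{i'\ge j:\zeta_{i'}(k)=1\}.
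\]
The minimum exists almost surely, and $V_j(k)$ has the law of $V$. Let $\sigma_j(k)=1$ if $U(k)\le V_j(k)$, and $\sigma_j(k)=-1$ otherwise. For $J\ge1$,
\begin{equation}\label{slow}
\PP\bigl(\sigma_{J-1}(k)\ne\sigma_J(k)\bigr)\le1/J,\qquad
\PP\bigl(V_J\text{ is not constant on }[0,n_J]\bigr)\le2^{1-J}.
\end{equation}

Let the $\eps(k)$ be independent fair signs, independent of $(\omega_k)$, and let $q(0)$ be uniform on $Q$ and independent of both sequences. Put
\[
(q(k),\eps'(k))=\Phi_{\sigma(k)}(q(k-1),\eps(k)),\qquad \xi_k=(\omega_k,q(k-1),\eps(k)).
\]
Then $(\xi_k)_{k\ge1}$ is a Markov chain. By Lemma~\ref{lemcount} and induction, $(q(k),\eps'(k))$ is uniform and independent of the environment. So the chain is stationary, and we extend it to all $k\in\Z$. For the same reason, $\eps'(k)$ is a fair sign independent of $(\omega_k,\xi_{k+1})$. The functions $g(\xi_k)=\eps(k)$ and $h(\xi_k)=\sigma_0(k)\eps'(k)$ therefore satisfy
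\begin{equation}\label{kernels}
\E(g(\xi_1)\mid\xi_0)=0,\qquad\E(h(\xi_0)\mid\xi_1)=0 .
\end{equation}
Let $A_J$ be the event that no counter $j>J$ is at an end at any of the times $0,\dots,n_J-1$. Then
\[
\PP(A_J^c)\le n_J\sum_{j>J}2/K_j\le2^{1-J}.
\]

We now pass to an ergodic component of the chain. The components have the same transition kernel, and almost every one of them has the following three properties.
\begin{itemize}
\item The sequence $(\omega_k,\eps(k))_k$ keeps its law, because it is ergodic.
\item The identities \eqref{kernels} hold, because the invariant $\sigma$-field of a stationary Markov chain is contained, up to null sets, in $\sigma(\xi_k)$ for every $k$.
\item $\PP(A_J^c)\to0$, because these probabilities were summable before the decomposition.
\end{itemize}
Fix such a component. Nothing else about the law of the counters is used below.

Let $f=(g+h)/2$, which takes the values $-1,0,1$. By \eqref{kernels}, $f=F^+-F^-$ for $F(\xi_0,\xi_1)=(h(\xi_0)-g(\xi_1))/2$. Hence $f\in H_{-1}$.

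Let $n_{J-1}\le n<n_J$, with $J\ge2$. On $A_J$, identity \eqref{cohom} gives, for all $m\le n$,
\begin{equation}\label{sumrep}
S_m=\sum_{k=1}^m\mathbf 1\{U(k)\le V_J(k)\}\,\eps(k)+\sum_{j=1}^J\bigl(q_j(m)-q_j(0)\bigr).
\end{equation}
The counters $j<J$ contribute at most $K_1+\cdots+K_{J-1}\le\sqrt{n/(J-1)}$.

On $A_J$, counter $J$ makes the steps $\iota_k=(\sigma_{J-1}(k)-\sigma_J(k))\eps(k)/2$, except that steps out of its range are suppressed. Suppose that $q_J(m)\ne q_J(0)$. Consider the first visit to the value $q_J(m)$, and the last visit to $q_J(0)$ before it. No step is suppressed between these two times. Therefore
\[
\max_{m\le n}|q_J(m)-q_J(0)|\le2\max_{m\le n}|\iota_1+\cdots+\iota_m|\qquad\text{on } A_J .
\]
By Doob's inequality and \eqref{slow}, the right side has $L^2$ norm at most $4\sqrt{n/J}$.

Insert these bounds and the second part of \eqref{slow} into \eqref{sumrep}. As $n\to\infty$ we obtain
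\begin{equation}\label{approx}
\frac1{\sqrt n}\max_{m\le n}\Bigl|S_m-\sum_{k=1}^m\mathbf 1\{U(k)\le V_J(0)\}\,\eps(k)\Bigr|\to0
\quad\text{in probability}.
\end{equation}
The law of the approximating sums does not depend on $J$. Given $V_J(0)=v$, their terms are independent and identically distributed, with mean zero and variance $v$. Donsker's theorem gives $W_n\Rightarrow\sqrt V\,W$.

For $m=n$ the convergence in \eqref{approx} also holds in $L^2$, since both terms have fourth moments $O(n^2)$. The approximating sum has conditional mean zero given $\xi_0$. This proves \eqref{A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmwalk}]
We may assume that $\Lambda(1)\le\delta$. Put
\[
p=\tfrac1{16}\,\PP\Bigl(\sup_{t\le1}|W(t)|<\tfrac1{32}\Bigr),
\]
and fix $0<\eta<\min(\delta/20,p^2)$. Let $\chi$ have period $1$, with $\chi=1$ on $[-\frac14,\frac14)$ and $\chi=-1$ on $[\frac14,\frac34)$.

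We shall construct media $(a_j,b_j)$ and functions $s_j:\Z^2\to\{-1,1\}$ of period $\ell_j$. Let $F_j$ be the field with $F_j(z,z+e_1)=s_j(z)$ that vanishes on vertical edges. Then $\|F_j\|^2=1/2$ and
\[
F_j^+(z)-F_j^-(z)=\tfrac12\sum_{|e|=1}F_j(z,z+e)=\tfrac12\bigl(s_j(z)-s_j(z-e_1)\bigr).
\]
We write $\PP_j$ and $\E_j$ for the stationary walk in medium $j$, with $S_n$ formed from $s_j$ as in \eqref{scenery}. Let $i=1$ for even $j$ and $i=2$ for odd $j$. The induction hypothesis is that, for some $c_j>0$, the harmonic coordinates of medium $j$ satisfy
\begin{equation}\label{ind}
\|F_j-c_j\nabla u_i\|\le(1-2^{-j})\eta,\qquad
\|F_j-(-1)^jc_j\nabla v_i\|\le(1-2^{-j})\eta .
\end{equation}
It holds for $j=0$ with $a_0=b_0=0$, $s_0=1$, $c_0=1$ and $\ell_0=4$.

\smallskip
\emph{Step 1: the variance in medium $j$.} Put $\kappa_j=2+2c_j\langle(u_i-v_i)^2\rangle^{1/2}$. By \eqref{orth}, \eqref{dec}, \eqref{harm} and \eqref{ind},
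\[
\bigl\|S_n-((-1)^j-1)\,c_j\bigl(u_i(X_n)-u_i(X_0)\bigr)\bigr\|_2\le2\eta\sqrt n+\kappa_j .
\]
Also $c_j\|\nabla u_i\|$ is within $\eta$ of $2^{-1/2}$. Hence, for all $n$,
\begin{equation}\label{evenodd}
\begin{aligned}
(\E_jS_n^2)^{1/2}&\le2\eta\sqrt n+\kappa_j&&\text{for even } j,\\
(\E_jS_n^2)^{1/2}&\ge(\sqrt2-4\eta)\sqrt n-\kappa_j&&\text{for odd } j.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2: the next medium.} Let $j$ be even; for odd $j$ exchange the coordinates, as in Remark~\ref{remsym}. Let $\psi$ be the convolution of $t\mapsto\int_0^t\chi$ with a smooth probability density supported in $[-\vartheta,\vartheta]$, where $\vartheta<1/16$. Then $\psi$ has period $1$, $|\psi|\le1/4$ and $|\psi'|\le1$. Moreover $\psi'=\chi$ except within distance $\vartheta$ of the jumps of $\chi$.

For $A>0$, apply Lemma~\ref{lemshear} to medium $j$ with $\varphi=A\psi$, and put
\[
a_{j+1}=a_j,\quad b_{j+1}=b_j+\beta,\quad F_{j+1}=\chi(x/\ell)F_j,\quad c_{j+1}=c_j/A,\quad \ell_{j+1}=\ell .
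\]
This defines $s_{j+1}$. By the lemma, up to errors of norm at most $c_j\|\nabla u_2\|/A+O(1/\ell)$,
\[
c_{j+1}\nabla\tilde u_2=\psi'(x/\ell)\,c_j\nabla u_1,\qquad
(-1)^{j+1}c_{j+1}\nabla\tilde v_2=\psi'(x/\ell)\,(-1)^jc_j\nabla v_1 .
\]
Since $|F_j|\le1$, we also have $\|F_{j+1}-\psi'(x/\ell)F_j\|^2\le C\vartheta+O(1/\ell)$. Fix $\vartheta$ small and $A$ large. Then \eqref{ind} holds for $j+1$ whenever $\ell$ is large enough.

\smallskip
\emph{Step 3: an intermediate time.} Again let $j$ be even. Put $m=m_{j+1}=[4\ell^2/d]$, where $d=\|\nabla u_1\|^2$ in medium $j$. We claim that, for all large $\ell$,
\begin{equation}\label{atom}
\E_{j+1}S_m^2\ge m,\qquad \PP_{j+1}\bigl(|S_m|\le\sqrt{\eta m}\bigr)\ge p .
\end{equation}
The last estimate of Lemma~\ref{lemshear} gives $\kappa_{j+1}\le c_j\ell+O(1)$. Hence
\[
\frac{\kappa_{j+1}}{\sqrt m}\le\frac{c_j\sqrt d}2+o(1)\le\frac{2^{-1/2}+\eta}2+o(1).
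\]
As $\eta<1/256$, the first claim follows from \eqref{evenodd}.

For the second, take $X_0$ uniform on $[-\ell/2,\ell/2)^2\cap\Z^2$. Let $D$ be the event that $X_0,\dots,X_m$ all lie in the strip $|x|\le\ell/8$. In the fixed medium $j$, the martingale $u_1(X_k)$ satisfies the invariance principle with variance $d$ from every starting point, and $u_1-x$ is bounded. Considering starting points with $|x|\le\ell/16$, we get $\PP_j(D)\ge2p-o(1)$. For large $\ell$, the media $j$ and $j+1$, and the signs $s_j$ and $s_{j+1}$, coincide on the strip and its neighbours. So, by Chebyshev's inequality and \eqref{evenodd},
\[
\PP_{j+1}\bigl(|S_m|\le\sqrt{\eta m}\bigr)\ge\PP_j(D)-\PP_j\bigl(|S_m|>\sqrt{\eta m}\bigr)\ge2p-4\eta-o(1).
\]
This proves \eqref{atom}.

\smallskip
\emph{Step 4: the choice of scales.} Put $n_0=1$. Once medium $j\ge1$ is built, choose $n_j>n_{j-1}$ with $n_j\ge j\kappa_j^2$, and with $n_j\ge m_j$ if $j$ is odd. For every $j\ge0$, take $\ell=\ell_{j+1}$ so large that the conclusions of Step 2, and of Step 3 if $j$ is even, hold, and that
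\begin{equation}\label{scales}
\ell\ge2^jn_j^2,\qquad\sup|\beta|\le2^{-j}n_j^{-2},\qquad
\sup_x\Bigl|\sum_{k=1}^n\beta(x+k)\Bigr|\le2^{-j-1}\Lambda(n)\quad(n\ge1).
\end{equation}
The last requirement can be met because the sum has modulus at most $\min(2dA,\,n\sup|\beta|)$, while $\sup|\beta|=O(1/\ell)$ and $\Lambda(n)\to\infty$.

The sequences $a_j$ and $b_j$ converge uniformly, and their limits $a,b$ obey the bounds in the theorem. For each $z$, the sign $s_j(z)$ is eventually equal to some $s(z)$, since $\chi=1$ near $0$. Let $\omega_\infty=(a,b,s)$, and let $\Omega$ be the closure of its translates in the product topology. The set $\Omega$ is compact, so it carries an invariant ergodic law. This is our environment. We write $\PP$ for the joint law of the environment and the walk.

\smallskip
\emph{Step 5: comparison with medium $j$.} We claim that, for $n\le n_j$ and $B\subset\Z$,
\begin{equation}\label{tv}
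\bigl|\PP(|S_n|\in B)-\PP_j(|S_n|\in B)\bigr|\le C2^{-j}/n_j,
\end{equation}
with an absolute constant.

By \eqref{scales}, the walks started at a site $z$ in $\omega_\infty$ and in medium $j$ can be coupled to agree for $n$ steps, except with probability $C2^{-j}/n_j$. Every later period is a multiple of $\ell_{j+1}$, so $s/s_j$ is constant inside each square of the grid of mesh $\ell_{j+1}/4$. If $z$ is farther than $n+2$ from the lines of this grid, then $s$ and $s_j$ give the same value of $|S_n|$ on every path from $z$. The remaining sites form a periodic set of density at most $Cn/\ell_{j+1}\le C2^{-j}/n_j$.

Let $\Psi(\omega)$ be the probability of $\{|S_n|\in B\}$ in the fixed environment $\omega$. We have shown that the average of $\Psi(\tau_z\omega_\infty)$ over a square of side $R$ is within $C2^{-j}/n_j+o(1)$ of $\PP_j(|S_n|\in B)$ as $R\to\infty$, uniformly in the position of the square. As $\Psi$ is continuous, the same holds with any $\omega\in\Omega$ in place of $\omega_\infty$. Integrating against the invariant law gives \eqref{tv}.

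\smallskip
\emph{Step 6: conclusion.} We have $\E S_n=0$ and $|S_n|\le n$. So \eqref{tv} gives
\[
\bigl|\var(S_{n_j})-\E_jS_{n_j}^2\bigr|\le C2^{-j}n_j .
\]
By \eqref{evenodd} and $\kappa_j^2/n_j\to0$,
\[
\liminf_n\frac{\var(S_n)}n\le4\eta^2\le\delta,\qquad
\limsup_n\frac{\var(S_n)}n\ge(\sqrt2-4\eta)^2\ge2-\delta .
\]
This is (i).

Let $Z$ be a limit in law of $S_{m_j}/\sqrt{m_j}$ along a subsequence of the odd $j$. It exists and is centred, because $\var(S_n)=O(n)$. By \eqref{tv}, $|Z|$ is also the limit in law of $|S_{m_j}|/\sqrt{m_j}$ under $\PP_j$. The fourth moments of these variables are bounded, by Lemma~\ref{lemdec}. Hence \eqref{atom} gives
\[
\E Z^2\ge1,\qquad\PP(|Z|\le\sqrt\eta)\ge p>\sqrt\eta .
\]
A normal law of variance at least $1$ gives mass less than $\sqrt\eta$ to $[-\sqrt\eta,\sqrt\eta]$. So $Z$ is nondegenerate and not normal. The last assertion of (ii) follows from the convergence of types theorem.
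\end{proof}

\begin{proof}[Proof of Proposition~\ref{proppos}]
Take $F$ from Lemma~\ref{lemdec}. Let $\mathcal F_j=\sigma(\xi_k:k\le j)$ and $\Pi_j=\E(\cdot\mid\mathcal F_j)-\E(\cdot\mid\mathcal F_{j-1})$. For complex $|z|<1$, define the $L^2$-valued analytic function
\[
\Theta(z)=\sum_{k\ge0}z^k\theta_k,\qquad\theta_k=\Pi_1G_{k+1}.
\]
For $j\ge1$, the variable $\Pi_j\sum_{k\ge1}z^kG_k$ is $z^j$ times a time shift of $\Theta(z)$. The $G_k$ are orthogonal, and so are the projections $\Pi_j$. Therefore
\[
\sum_{j\ge1}|z|^{2j}\|\Theta(z)\|_2^2\le\sum_{k\ge1}|z|^{2k}\|G_1\|_2^2,
\]
and $\Theta$ is bounded by $\|G_1\|_2$.

Multiply \eqref{dec1} by $r^{k-1}$, sum over $k\ge1$ and apply $\Pi_1$. This gives
\[
R_r(\xi_1)-PR_r(\xi_0)=\Theta(r)-H_1+(1-r)\sum_{k\ge0}r^k\,\Pi_1F^+(\xi_{k+1}).
\]
The last term tends to $0$ as $r\to1$, because $\sum_k\|\Pi_1F^+(\xi_{k+1})\|_2^2\le\|F^+\|_2^2$. The left side converges in $L^2$ by \eqref{B}, because $\|g(\xi_1)-Pg(\xi_0)\|_2^2\le2\cE(g)$. So $\Theta(r)$ converges in $L^2$ to a martingale difference $D_1$. By Vitali's theorem for vector-valued functions \cite{AN}, $\Theta(e^{-w/n})\to D_1$ whenever $\operatorname{Re}w>0$.

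Let $D_k$ be the time shifts of $D_1$. Put $N_n=D_1+\cdots+D_n$ and $T_n=\E(M_n^*\mid\xi_0)$. Decomposing along the $\Pi_j$, we find
\[
\|M_n^*-T_n-N_n\|_2^2=\sum_{m=0}^{n-1}\|\theta_0+\cdots+\theta_m-D_1\|_2^2 .
\]
The vectors on the right are the Taylor coefficients of $(\Theta(z)-D_1)/(1-z)$. By Parseval's identity on $|z|=e^{-1/n}$, the sum is at most
\[
Cn\int_{-\pi n}^{\pi n}\frac{\|\Theta(e^{-(1+\mathrm it)/n})-D_1\|_2^2}{1+t^2}\,\mathrm dt ,
\]
which is $o(n)$ by dominated convergence. Hence, in $L^2$,
\begin{equation}\label{split}
M_n^*=T_n+N_n+o(\sqrt n),\qquad S_n=T_n+(N_n-M_n)+o(\sqrt n).
\end{equation}

The martingales $N_n$ and $N_n-M_n$ satisfy the invariance principle conditionally on $\xi_0$; see \cite{DL}. All the $T_n$ are functions of $\xi_0$. So, after rescaling, the finite-dimensional characteristic functions of both sums in \eqref{split} factorize asymptotically.

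The rescaled $M^*$ converges to a Brownian motion with variance $\|G_1\|_2^2$. Dividing characteristic functions, we see that the finite-dimensional laws of $T_{[nt]}/\sqrt n$ converge to those of a Brownian motion with variance $\|G_1\|_2^2-\|D_1\|_2^2$. By the second relation in \eqref{split}, the finite-dimensional laws of $W_n$ converge to those of $\sigma W$, where
\[
\sigma^2=\|G_1\|_2^2-\|D_1\|_2^2+\|D_1-H_1\|_2^2 .
\]
Tightness and the convergence of $\var(S_n)/n$ follow from Lemma~\ref{lemdec}.
\end{proof}

\end{document}
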